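# Invariance of Bott-type Seiberg–Witten Floer homology without transition trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Bott-type, stable Bott-type and stable equivariant Seiberg–Witten Floer homology and cohomology of a rational homology sphere are diffeomorphism invariants over $\mathbb Z$, up to a shift of degree.

## Table of Contents

1. Introduction
2. Preliminaries
3. Seiberg–Witten trajectories: bounds and compactness
4. Index and orientation
5. Bott-type homology
6. The rotation perturbation
7. Finite-dimensional approximation
8. Invariance I
9. The stable theories: Invariance II

Appendix A. Two analysis lemmas

## 1. Introduction

On a rational homology sphere, the Floer homology generated by irreducible Seiberg–Witten solutions depends on the metric, because irreducible solutions can split off from the reducible one. Wang and Ye [WY1] proposed to divide only by based gauge transformations. The critical set then consists of one point and finitely many circles, and it carries a Morse–Bott complex. Their three main theorems assert that the homology of this complex, and that of two stabilized variants, is independent of the metric and the perturbation up to a shift. We prove all three.

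The usual comparison of two parameters counts *transition trajectories*, which solve a time-dependent equation. It is obstructed by reducible solutions of negative index. In [WY1] this is met with a spinor perturbation and a cokernel perturbation, and the end of the Bott-type proof is left to a sequel. The revised series [WY2], [Ye] treats the equivariant theory and defers the Bott-type case to a third part, which I have not located.

Marcolli and Wang [MW] analyse the wall crossing for an equivariant theory, and Kronheimer and Mrowka [KM] blow up the reducibles. Manolescu [M] replaces the count of trajectories by a Conley index, whose invariance is easy. The monograph of Lidman and Manolescu [LM] identifies the homology of that index with the groups of [KM] and with Bloom's variant [B], the counterpart of the Bott-type group.

We follow the plan of [LM] and compare the trajectory count with Manolescu's index. Two observations make the comparison short.

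**Rotation Perturbation**

The Bott-type group is not an equivariant homology, so we may destroy the circle symmetry. We add a vector field *tangent to the circle orbits*. This changes no trajectory modulo rotation, so it need not be small and it preserves the a priori bounds. Its effect is governed by a scalar ordinary differential equation. A suitable choice splits each critical circle into two hyperbolic points, and the rigid trajectories of the new field can be listed exactly.

**Approximation on Bounded Paths**

With hyperbolic zeros, we can work in the single Banach space of bounded continuous paths. There the equation reads $x+Gc(x)=0$, where $G$ is a Green operator. Cutting off the spectrum at $N$ changes this map by $O(1/N)$ in $C^1$. The inverse function theorem therefore matches zeros, rigid trajectories and signs with those of a finite-dimensional flow.

The argument needs no transition trajectories, wall-crossing analysis or blow-up. It also avoids the Lyapunov function and the full Morse–Smale condition that [LM] establishes for the approximate flow. The two stable theorems follow by algebra.

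**Sources and Assumptions**

Proposition 7.1 is Manolescu's argument, reproduced with proof. Comparisons of Morse and Conley homology go back to Floer [F]; see [I] for Hilbert space flows with bounded linear part. Complexes of the shape (5.2) are familiar from instanton theory [D], [DS]. Splitting critical manifolds by an auxiliary Morse function, or by a vertical vector field, is also an old idea [AB], [H]. The use of $G$ is the classical Lyapunov–Perron method.

The theorems presuppose that the groups are defined. That is, one is given generic parameters, and for each of them the compactified moduli spaces are manifolds with corners. We do not reprove this. The corner structure enters only in the definition of the complexes and in Proposition 5.3, which unwinds that definition. No other result of [WY1] is used. Remark 5.1 explains our reading of its chain groups.

## 2. Preliminaries

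Let $Y$ be a closed, connected, oriented rational homology 3-sphere with a spin$^c$ structure and spinor bundle $S$. A *parameter* consists of a metric $h$, a base point $y_0$, a number $\lambda\in\mathbb R$, and a finite sum $H$ of holonomy perturbations. Any two parameters can be joined by a path.

Write connections as $a_0+a$, where $a_0$ is flat on the determinant line. In the conventions of [KM], the perturbed Chern–Simons functional $\mathbf{cs}$ has gradient
$$X(a,\phi)=\big(*da+Q(\phi)+\nabla H(a),\ D_a\phi+\lambda\phi\big),$$
where the 1-form $Q(\phi)$ acts on spinors as $(\phi\phi^*)_0$.

To obtain $\nabla H(a)$, one integrates $a$ over the parallel loops of some solid tori, substitutes the results into smooth periodic functions, and multiplies by fixed smooth forms. So $\nabla H(a)$ is bounded in $L^\infty$ independently of $a$, and it obeys the usual Sobolev estimates for substitution operators. It is coclosed because $H$ is gauge invariant.

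Let $V=\ker d^*\oplus\Gamma(S)$, let $V_k$ be its $L^2_k$ completion, and put $E=V_2$. Since $H^1(Y;\mathbb Z)=0$, the configuration space is $\mathcal G^0\times V$, where $\mathcal G^0$ is the group of gauge transformations equal to $1$ at $y_0$. Thus $V$ is the based gauge quotient, and $X$ descends to
$$v(a,\phi)=\big(*da+\Pi Q(\phi)+\nabla H(a),\ D_a\phi+\lambda\phi+\xi\phi\big).$$
Here $\Pi$ projects onto coclosed forms, $d\xi=(1-\Pi)Q(\phi)$, and $\xi(y_0)=0$.

Temporal Seiberg–Witten solutions on $\mathbb R\times Y$, modulo $\mathcal G^0$, are the solutions of $\dot x+v(x)=0$. Along them $\frac d{dt}\mathbf{cs}=-\|X\|_{L^2}^2$. The circle acts on the spinor, with generator $J(a,\phi)=(0,i\phi)$, and $v$ is equivariant.

**Definition 2.1.** An *admissible field* is a field $u(x)=v(x)+\omega(x)Jx$, where $\omega:E\to\mathbb R$ is smooth, and $\omega$ and its derivatives are bounded on bounded sets. A *trajectory* of $u$ is a solution of $\dot x+u(x)=0$ in the Banach space $\mathcal X=C_b(\mathbb R,E)$ of bounded continuous paths.

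The trajectories of $u$ are exactly the paths
$$e^{i\tau(t)}x(t),\qquad x\text{ a trajectory of }v,\qquad \dot\tau=-\omega(e^{i\tau}x).\tag{2.1}$$
We call them the *lifts* of $x$. A *path of fields* will mean either a path of parameters with $\omega=0$, or a segment $v+s\omega J$ at a fixed parameter. Along a path we identify the spinor bundles and measure balls in a fixed invariant $L^2_2$ norm.

Let $L$ be $*d\oplus D_0$, with the eigenvalues of $D_0$ in $(-1,1)$ replaced by $1$. Since $b_1(Y)=0$, it is invertible on $V$, uniformly along a path. For operator estimates we give $E$ the equivalent norm $\|L^2\cdot\|_{L^2}$. Write $u=L+c$. Then $c:E\to E$ is smooth, and $c$ and its derivatives are bounded on bounded sets.

For $N\ge1$, let $P_N$ project onto the finite-dimensional spectral subspace $W_N=\{|L|\le N\}$. The operator $G=(\partial_t+L)^{-1}$ acts on the $\nu$-eigenspace by convolution with $\operatorname{sgn}(\nu)e^{-\nu t}\mathbf 1_{\nu t>0}$. For some $\kappa>0$ we have $|\nu|^{7/8}e^{-|\nu t|}\le C|t|^{-7/8}e^{-\kappa|t|}$. Hence
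$$G:C_b(\mathbb R,V_k)\to C_b(\mathbb R,V_{k+7/8})\ \text{ is bounded},\qquad \|G(1-P_N)\|_{\mathcal X\to\mathcal X}\le 2/N.\tag{2.2}$$
Trajectories are the solutions of $x+Gc(x)=0$ in $\mathcal X$.

**Definition 2.2.** An *$N$-approximate trajectory* is a solution in $\mathcal X$ of $x+GPc(x)=0$, where $P$ is a function of $L$ with $P_N\le P\le1$.

We also use Agmon–Nirenberg uniqueness [KM, §7.1]: a solution of $\|\dot w+Lw\|\le C\|w\|$ that vanishes at one time vanishes identically. So a nonconstant trajectory never passes through a zero, and the spinor of a trajectory vanishes at all times or at none.

## 3. Seiberg–Witten trajectories: bounds and compactness

**Proposition 3.1.** *For each path of fields there is an $R$ such that all their trajectories lie in the open ball of radius $R$ in $E$.*

*Proof.* By (2.1) we may take $u=v$. Iterating $x=-Gc(x)$ shows that a trajectory $x=(a,\phi)$ is smooth. In temporal gauge, which does not change $|\phi|$, the Weitzenböck formula gives
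$$\ddot\phi=\nabla_a^*\nabla_a\phi+(\phi\phi^*)_0\phi+\big(\tfrac14\mathrm{scal}+\nabla H(a)\cdot{}+2\lambda D_a+\lambda^2\big)\phi .$$
Pairing with $\phi$ and absorbing the first-order term into $|\nabla_a\phi|^2$, we get
$$(\partial_t^2-d^*d)|\phi|^2\ge|\phi|^4-C|\phi|^2 .$$
Evaluate at a maximum of $|\phi|^2-\epsilon\sqrt{1+t^2}$ and let $\epsilon\to0$. This gives $|\phi|^2\le C$. The $L^p$ elliptic estimate then bounds $\xi$ in $L^\infty$.

Now apply (2.2) to $x=-Gc(x)$. All bounds below are uniform in $t$ and $x$.

1. The form part of $c(x)$ is bounded in $L^2$, so $a$ is bounded in $L^2_{7/8}$.
2. The spinor part of $c(x)$ is then bounded in $L^2$, so $\phi$ is bounded in $L^2_{7/8}$.
3. Lipschitz substitutions preserve $L^2_{7/8}$. So the form part of $c(x)$ is bounded in $L^2_{7/8}$, and $a$ is bounded in $L^2_{7/4}\subset L^\infty$.
4. With $x$ bounded in $L^\infty$, the Moser estimates give $\|c(x)\|_{L^2_k}\le C_k(1+\|x\|_{L^2_k})$. Two more steps bound $x$ in $V_{21/8}\subset E$. ∎

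**Lemma 3.2.** *Let $x_n$ be uniformly bounded $N_n$-approximate trajectories of fields in a given path, with $N_n\to\infty$. A subsequence converges in $E$, locally uniformly in $t$, to a trajectory of a field in the path.*

*Proof.* By (2.2), $x_n$ is bounded in $L^2_{23/8}$, so $\dot x_n$ is bounded in $L^2_1$. Apply Rellich and Arzelà–Ascoli. The error $(1-P)c(x_n)$ in the equation is $O(N_n^{-2})$ in $L^2$. ∎

**Lemma 3.3.** *Suppose that the zeros of $u$ form finitely many disjoint compact sets $\Sigma$, labelled by integers. Suppose that each nonconstant trajectory runs from one such set to another with a smaller label. Let $x_n$ be as in Lemma 3.2, for the fixed field $u$. After passing to a subsequence, either $x_n$ tends uniformly to one $\Sigma$, or the following holds.*

*There are nonconstant trajectories $y_1,\dots,y_l$, with $y_j$ running from $\Sigma_{j-1}$ to $\Sigma_j$, and times $t_n^j$ with $t_n^{j+1}-t_n^j\to\infty$, such that $x_n(t_n^j+\cdot)\to y_j$ locally uniformly. For each $\epsilon>0$ there is a $T$ such that, for large $n$, the path $x_n$ is within $\epsilon$ of $\Sigma_0,\dots,\Sigma_l$ respectively on the $l+1$ components of $\mathbb R\setminus\bigcup_j[t_n^j-T,t_n^j+T]$.*

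*Proof.* Choose disjoint closed neighbourhoods $U_\Sigma$. A trajectory contained in one of them is constant. So by Lemma 3.2, if $x_n$ stays in $U_\Sigma$ on intervals centred at $s_n$ whose lengths tend to infinity, then $\operatorname{dist}(x_n(s_n),\Sigma)\to0$. This gives the first alternative when $x_n$ never leaves $\bigcup U_\Sigma$. It also gives the last assertion, once the $y_j$ are found.

Otherwise translate so that $x_n(0)\notin\bigcup U_\Sigma$. The limit is a nonconstant trajectory, ending at some $\Sigma$. After following it into $U_\Sigma$, either $x_n$ stays there, or it first leaves at a time $t_n\to\infty$. In the second case the limit of $x_n(t_n+\cdot)$ is a nonconstant trajectory starting at $\Sigma$. Continue in this way forwards and backwards. The process stops because the labels are strictly monotone. ∎

## 4. Index and orientation

Let $B$ be a bounded operator on $E$. Call $L+B$ *hyperbolic* if it has no imaginary spectrum. For a path $B(t)$ with hyperbolic limits $L+B_\pm$, we realize $\partial_t+L+B$ as the operator $1+GB$ on $\mathcal X$. By Lemma A.1 it is Fredholm, and it is invertible if $B$ is constant.

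Fix a large $N$. The segment from $B$ to $P_NB$ keeps the limits hyperbolic, because $\|(i\tau+L)^{-1}(1-P_N)\|\le1/N$. The operator $\partial_t+L+P_NB$ preserves paths in $W_N$ and is invertible on the quotient. Let $W^-_\pm\subset W_N$ be the spectral subspace of $L+P_NB_\pm$ with negative real part. The finite-dimensional theory gives
$$\operatorname{ind}=\dim W^-_--\dim W^-_+,\qquad \det\cong\Lambda^{\rm top}W^-_-\otimes(\Lambda^{\rm top}W^-_+)^*,\tag{4.1}$$
compatibly with linear gluing. We call $\dim W^-$, normalized by an additive constant, the *index* of a hyperbolic operator.

Orienting the spaces $W^-$ gives a coherent orientation in the sense of [FH], and every coherent orientation arises this way. Indeed, paths with given limits form a convex set. So two coherent orientations differ by signs with $s(\alpha,\gamma)=s(\alpha,\beta)s(\beta,\gamma)$, and these have the form $s(\alpha)s(\beta)$.

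**Definition 4.1.** A parameter is *generic* if the following hold.

1. The zeros of $v$ are one reducible point $S_O=\{O\}$ and finitely many circles $S_\alpha$. The Hessian of $\mathbf{cs}$ is nondegenerate normal to these sets.
2. The linearized Seiberg–Witten operator on $\mathbb R\times Y$, with small exponential weights, is onto at every nonconstant solution joining two zeros.

We translate the second condition to $V$. Let $f$ be the variation of the $dt$-component of the connection. Those $f$ with $f(t,y_0)=0$ fill the $\mathcal G^0$-direction in the target, and based gauge transformations fill that direction in the source. What remains is
$$(w,r)\mapsto\mathcal D_xw+rJx,\qquad \mathcal D_x=\partial_t+dv(x),$$
where $r(t)$ comes from $f(t,y_0)$. Since $rJx=\mathcal D_x\big((\int_{-\infty}^tr)Jx\big)$, this is $\mathcal D_x$ on variations that decay at $-\infty$ and become tangent to the critical set at $+\infty$. So the condition says that $\mathcal D_x+\delta$ is onto for small $\delta>0$. The elimination is made at each time separately, so it identifies determinant lines compatibly with linear gluing.

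From now through Section 6 the parameter is generic. Let $\mu(\alpha)$ be the index of $dv_p+\delta$ for $p\in S_\alpha$, normalized by $\mu(O)=0$. Orient the corresponding spaces $W^-$ invariantly along each circle.

**Lemma 4.2.** *Let $p$ lie on a circle $S_\alpha$, let $\omega(p)=0$, and put $k=d\omega(Jp)$. If $k>0$, then $p$ is a hyperbolic zero of $v+\omega J$ of index $\mu(\alpha)$. If $k<0$, it is hyperbolic of index $\mu(\alpha)+1$, the extra negative direction being $Jp$.*

*Proof.* The linearization acts by $k$ on $\mathbb RJp$ and by the normal Hessian on $E/\mathbb RJp$. So the segment joining it to $dv_p+\operatorname{sgn}(k)\delta$ is hyperbolic. ∎

Let $M_{\alpha\beta}$ be the space of nonconstant trajectories of $v$ from $S_\alpha$ to $S_\beta$, modulo translation, with endpoint maps $e_\pm$. Let $F_{\alpha\beta}$ be a fibre of $e_-$. Rotation gives $M_{\alpha\beta}\cong S_\alpha\times F_{\alpha\beta}$. By the implicit function theorem $F_{\alpha\beta}$ is a manifold with $\mathbb R\dot x\oplus T_xF_{\alpha\beta}\cong\ker(\mathcal D_x+\delta)$. It is oriented by (4.1), and
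$$\dim F_{\alpha\beta}=\mu(\alpha)-\mu(\beta)-1 .$$

**Lemma 4.3.** *Every nonconstant trajectory of $v$ converges exponentially at both ends, and so lies in some $M_{\alpha\beta}$. Then $\mu(\alpha)>\mu(\beta)$, and $\mu(\beta)\le-2$ if $\alpha=O$. Every sequence in $M_{\alpha\beta}$ has a subsequence converging, uniformly after reparametrization, to a possibly broken trajectory with matching endpoints.*

*Proof.* By Lemma 3.2 and the monotonicity of $\mathbf{cs}$, a trajectory approaches a critical orbit at each end. Lemma A.2 gives exponential convergence to a point. The inequalities follow from the dimension formula, since the circle acts freely on $F_{O\beta}$. For the last assertion use Lemma 3.3 with labels $\mu$. On the intervals between the pieces, Lemma A.2 keeps the path close to a single point. ∎

## 5. Bott-type homology

We recall the definition. The compactification $\overline M_{\alpha\beta}$ is a manifold with corners whose boundary consists of fibre products. After multiplying orientations by signs that depend only on indices,
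$$\partial\overline F_{\alpha\gamma}=\bigcup_\beta(-1)^{\mu(\alpha)-\mu(\beta)}\,\overline F_{\alpha\beta}\times_{S_\beta}\overline M_{\beta\gamma}.\tag{5.1}$$

Let $\mathcal C=\bigoplus_\alpha C_*(S_\alpha)$ be the sum of the singular chain groups, a $j$-chain on $S_\alpha$ having degree $j+\mu(\alpha)$. For each singular simplex $\sigma:\Delta^j\to S_\alpha$, choose a fundamental chain of the pullback $\sigma^*\overline M_{\alpha\beta}\cong\Delta^j\times\overline F_{\alpha\beta}$. Do this by induction on $\mu(\alpha)-\mu(\beta)$ and on $j$, extending the chains already determined on the boundary, as in [BC]. With $\partial_0$ the singular boundary, set
$$\partial\sigma=\partial_0\sigma+(-1)^j\sum_\beta e_{+*}[\sigma^*\overline M_{\alpha\beta}].$$
Then $\partial^2=0$ by (5.1). The *Bott-type homology and cohomology* are those of $(\mathcal C,\partial)$.

**Remark 5.1.** To make the triangulations irrelevant, [WY1] divides the singular chains by subdivision and by homotopy of simplices. With free homotopies this would kill all chains of positive dimension, since the signs in a barycentric subdivision sum to zero. We therefore keep ordinary singular chains and triangulate compatibly. The choice of model is immaterial for Proposition 5.3. Its proof uses only the homology of a circle and of a point, and the fibre products of dimension at most one.

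**An angle function**

By Lemma 4.3, $F_{\alpha\beta}$ is finite when $\mu(\alpha)-\mu(\beta)=1$. Let $\Gamma$ be the union of the critical circles and of all trajectories joining two circles whose indices differ by one. It is compact, the spinor is nonzero at each of its points, and $\Gamma/S^1$ is a finite union of points and smooth curves.

Choose $N$ with $P_N\phi\ne0$ on $\Gamma$. Hermitian orthogonality is a condition of real codimension two. So by Sard's theorem some spinor $\psi\in W_N$ makes $\zeta(a,\phi)=\langle\phi,\psi\rangle_{L^2}$ nonzero on $\Gamma$. Scale $\psi$ so that $|\zeta|>1$ there, and put
$$\vartheta=\arg\zeta,\qquad Z=\{|\zeta|\le1\},\qquad \eta=\chi(|\zeta|)\,d\vartheta,$$
where $\chi$ is smooth, vanishes near $0$, and equals $1$ on $[1,\infty)$.

Let $p_\alpha$ be the point of the circle $S_\alpha$ with $\vartheta=0$, and take $F_{\alpha\beta}=e_-^{-1}(p_\alpha)$. For a trajectory $x$ put $T(x)=\int_x\eta$. For two circles with $\mu(\alpha)-\mu(\gamma)=2$ define
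$$\Theta:F_{\alpha\gamma}\to\mathbb R/2\pi\mathbb Z,\qquad \Theta(x)=\vartheta(e_+x)-T(x).$$
It vanishes on trajectories that miss $Z$.

By Lemma 4.3, a sequence in $F_{\alpha\gamma}$ cannot break at $O$. If it breaks at a circle, it approaches $\Gamma$ and eventually misses $Z$. So the trajectories meeting $Z$ form a compact set, and $\Theta$ has a degree $m_{\alpha\gamma}$.

When $\mu(\alpha)-\mu(\beta)=1$, let $n_{\alpha\beta}$ be the sum of the signs $\varepsilon(x)$ of the points of $F_{\alpha\beta}$. Here $\beta=O$ is allowed. When $\mu(\gamma)=-2$, the space $F_{O\gamma}$ is a finite union of circle orbits; let $n_{O\gamma}$ be the degree of $e_+$ on it.

**Definition 5.2.** The group $\mathcal C^{\rm fin}$ is free on $O$, of degree $0$, and on two generators $p_\alpha,q_\alpha$ for each circle, of degrees $\mu(\alpha)$ and $\mu(\alpha)+1$. With $\beta,\gamma$ running over circles, and undefined coefficients read as zero, set
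$$\partial p_\alpha=\sum n_{\alpha\beta}p_\beta+\sum m_{\alpha\gamma}q_\gamma+n_{\alpha O}O,\qquad \partial q_\alpha=-\sum n_{\alpha\beta}q_\beta,\qquad \partial O=\sum n_{O\gamma}q_\gamma.\tag{5.2}$$

**Proposition 5.3.** *$\mathcal C^{\rm fin}$ is a complex with the same homology as $\mathcal C$.*

*Proof.* Let $\mathcal A\subset\mathcal C$ be spanned by the chains of positive dimension on $O$, the chains of dimension at least two on the circles, and the singular boundaries of the latter. The fibre product terms of $\partial$ never lower the dimension of a chain, and they raise it when they start at $O$. Together with $\partial^2=0$, this shows that $\mathcal A$ is a subcomplex. Filtering by $\mu$ shows that it is acyclic.

We compute in $\mathcal C/\mathcal A$, where a 1-cycle on $S_\gamma$ equals its winding number times $q_\gamma:=[S_\gamma]$. The formulas for $\partial q_\alpha$ and $\partial O$ hold there by definition.

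For $x$ in a zero-dimensional $F_{\alpha\beta}$ between circles, let $\ell(x)$ be the arc in $S_\beta$ that starts at $p_\beta$ and has signed angle $T(x)$. It ends at $e_+x$, because $x$ misses $Z$. Put
$$\hat p_\alpha=p_\alpha-\sum_x\varepsilon(x)\ell(x).$$
Then
$$\partial\hat p_\alpha=\sum n_{\alpha\beta}\hat p_\beta+n_{\alpha O}O+\sum_\gamma z_\gamma,\qquad z_\gamma=e_{+*}[\overline F_{\alpha\gamma}]+\sum_{(x,x')}\varepsilon(x)\varepsilon(x')\,\ell(x,x').$$
The last sum runs over the broken trajectories from $p_\alpha$ to $S_\gamma$. The arc $\ell(x,x')$ is $\ell(x')$ followed by the image of $\ell(x)$ in $S_\gamma$. It runs from $p_\gamma$ to the endpoint of the broken trajectory, and has angle $T(x)+T(x')$.

By (5.1), the point $(x,x')$ has sign $-\varepsilon(x)\varepsilon(x')$ in $\partial\overline F_{\alpha\gamma}$. These signs sum to zero, so $z_\gamma$ is a cycle. By Lemma 4.3, $T$ extends continuously to $(x,x')$ with value $T(x)+T(x')$. Hence the winding number of $z_\gamma$ is
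$$\frac1{2\pi}\Big(\int_{\overline F_{\alpha\gamma}}e_+^*d\vartheta-\int_{\partial\overline F_{\alpha\gamma}}T\Big)=\deg\Theta=m_{\alpha\gamma}.$$

So $\hat p_\alpha,q_\alpha,O$ span a subcomplex isomorphic to $\mathcal C^{\rm fin}$. On the graded pieces of the $\mu$-filtration, its inclusion is the inclusion of a basis of $H_*(S_\alpha)$. It is therefore a quasi-isomorphism. ∎

**Remark 5.4.** The homology of a finitely generated free complex is determined by the Smith normal forms of its matrices. Each matrix in (5.2) has blocks of types $p\to p$, $p\to q$, $q\to q$, and at most one block involving $O$. The sign of any one block can be reversed by changing the signs of rows and columns. So signs that depend only on the type and degree of a block do not affect the homology. This disposes of all sign conventions.

## 6. The rotation perturbation

Choose a common regular value $\vartheta_1\neq0$ of the maps $\Theta$. Choose a smooth function $g$ on the circle whose only zeros are $0$ and $\vartheta_1$, with $g'(0)>0>g'(\vartheta_1)$. From now on $q_\alpha$ denotes the point of $S_\alpha$ with $\vartheta=\vartheta_1$.

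Consider the trajectories that meet $Z$ and lie in one of the spaces defining $m_{\alpha\gamma}$, $n_{\alpha O}$ or $n_{O\gamma}$. On each, take the smallest time interval containing all its visits to $Z$. Let $K$ be the closure of the union of these arcs and their rotations. These trajectories form a compact family, and none passes through a zero. So $K$ is compact and disjoint from the critical circles.

Choose an invariant cut-off function $\rho$, equal to $1$ near the circles and supported away from $K\cup Z$. Define the admissible fields
$$u_s=v+\big(s\rho\,g(\vartheta)-\eta(v)\big)J,\qquad 0\le s\le1 .$$
Since $d\vartheta(Jx)=1$, their trajectories satisfy
$$\dot\vartheta=-s\rho\,g(\vartheta)\qquad\text{outside }Z.\tag{6.1}$$
The field $u_0$ is equivariant. For $x\in F_{\alpha\gamma}$, the $u_0$-lift starting at $p_\alpha$ ends at the angle $\Theta(x)$. Scaling $\eta$ to zero identifies the oriented moduli spaces of $u_0$ with those of $v$.

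**Proposition 6.1.** *The zeros of $u_1$ are $O,p_\alpha,q_\alpha$. They are hyperbolic, of indices $0,\mu(\alpha),\mu(\alpha)+1$. Every nonconstant trajectory joins two zeros and lowers the index. Those that lower it by one are finite in number, modulo translation, and have surjective linearization. Their signed count is (5.2), up to signs as in Remark 5.4.*

*Proof.* The statement about zeros follows from (2.1) and Lemma 4.2.

**Step 1: the trajectories.** Near a circle, (6.1) reads $\dot\vartheta=-g(\vartheta)$, so every lift converges to a zero at each end. If a $v$-trajectory starts at a circle $S_\alpha$, exactly one of its lifts starts at $p_\alpha$. This lift has $\vartheta=0$ until it meets $Z$, and all other lifts start at $q_\alpha$. Likewise, if the trajectory ends at a circle $S_\beta$, exactly one lift ends at $q_\beta$. This lift has $\vartheta=\vartheta_1$ after its last visit to $Z$, and all other lifts end at $p_\beta$.

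By Lemma 4.3, the index could fail to drop only from $p_\alpha$ to $q_\beta$ with $\mu(\alpha)-\mu(\beta)=1$. Such a trajectory would miss $Z$ and have $\vartheta\equiv0$, which is impossible. The trajectories with drop one are these:

| Trajectories | Condition | Number |
|---|---|---|
| $p_\alpha\to p_\beta$ and $q_\alpha\to q_\beta$ | $\mu(\alpha)-\mu(\beta)=1$ | one of each per point of $F_{\alpha\beta}$ |
| $p_\alpha\to q_\gamma$ | $\mu(\alpha)-\mu(\gamma)=2$ | one per point of $\Theta^{-1}(\vartheta_1)$ |
| $p_\alpha\to O$ | $\mu(\alpha)=1$ | one per point of $F_{\alpha O}$ |
| $O\to q_\gamma$ | $\mu(\gamma)=-2$ | one per orbit in $F_{O\gamma}$ |
| $q_\alpha\to p_\alpha$ | none | the two arcs of $S_\alpha$ |

Only the second row needs comment. The lift from $p_\alpha$ has $g(\vartheta)=0$ until its first visit to $Z$, and $\rho=0$ from then until its last visit. So it agrees with the $u_0$-lift up to that time, and it leaves $Z$ with angle $\Theta(x)$. It ends at $q_\gamma$ exactly when $\Theta(x)=\vartheta_1$.

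**Step 2: surjectivity.** Let $x$ belong to one of the first four rows. Call an end *fixed* if it is the initial end and lies at some $p_\alpha$, or the final end and lies at some $q_\beta$. By the choice of $\rho$, every time at which $x\in\operatorname{supp}\rho$ is joined to a fixed end through times outside $Z$. At these times $g(\vartheta)=0$. Hence $x$ is a trajectory of every $u_s$, and the linearizations are
$$\mathcal D^sw=\mathcal D^0w+s\rho\,g'(\vartheta)\,d\vartheta(w)\,Jx .$$

Conjugate $\mathcal D^s$ by a small exponential weight that adds $\delta$ at ends of type $p$ and $-\delta$ at ends of type $q$. This requires decay at the fixed ends and allows slow growth at the other circle ends. As in Lemma 4.2, the limits are then hyperbolic for all $s\in[0,1]$. For $s=1$ the weight can be removed. So all these operators have index one.

If $\mathcal D^sw=0$, then $r=d\vartheta(w)$ satisfies $\dot r=-s\rho g'(\vartheta)r$ outside $Z$. No nonzero solution of this equation decays at a fixed end. So $r=0$ wherever $\rho\ne0$, and $\ker\mathcal D^s=\ker\mathcal D^0$. The latter is the tangent space to the parametrized $u_0$-trajectories with the fixed ends prescribed. It equals $\mathbb R\dot x$; in the second row this uses the choice of $\vartheta_1$ as a regular value. Thus every $\mathcal D^s$ is onto.

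**Step 3: signs.** By Step 2, the sign of $x$ can be computed from $\mathcal D^0$. With the weight $+\delta$ at both ends, the orientation of the kernel is by definition that of $\mathbb R\dot x\oplus T_xF$. Replacing $+\delta$ by $-\delta$ at an end adds the line $\mathbb RJ$ to $W^-$. At the initial end, this adds $Jx$ to the kernel. At the final end, it cuts the kernel by the differential of the final angle.

So the sign of $x$ is its contribution to $n_{\alpha\beta}$, $\deg\Theta$, $n_{\alpha O}$ or $n_{O\gamma}$, times a factor that depends only on the row and the indices.

Finally consider the two arcs of $S_\alpha$. In a rotating frame, the linearization is $\partial_t+g'(\vartheta)$ on $\mathbb RJx$ and has constant hyperbolic coefficients on the quotient. So it is onto, and its kernel is oriented relative to $Jx$ in the same way on both arcs. The arcs run in opposite directions, so they cancel. ∎

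## 7. Finite-dimensional approximation

Take a path of fields, and $R$ as in Proposition 3.1. By Lemma 3.2 there is an $N_0$ such that, for $N\ge N_0$,
$$\text{every $N$-approximate trajectory in the closed $2R$-ball lies in the $R$-ball.}\tag{7.1}$$
So the $2R$-ball is an isolating neighbourhood for the flow $\dot x+P_Nu(x)=0$ on $W_N$. Let $I_N(u)$ be its Conley index. We use two properties from [C]. The index is constant in a continuous family of flows with a common isolating neighbourhood. Taking the product with a hyperbolic linear flow suspends it.

**Proposition 7.1** (after [M]). *Up to a shift, $\widetilde H_*(I_N(u))$ is independent of large $N$, of $\omega$, and of the parameter, generic or not.*

*Proof.* Let $N'>N\ge N_0$. On $W_{N'}$, deform $L+P_{N'}c$ linearly to $L+P_Nc$. By (7.1) the ball stays isolating. The bounded orbits now lie in $W_N$, so we may further deform $P_Nc(x)$ to $P_Nc(P_Nx)$ without changing them. The result is the product of the flow on $W_N$ with a hyperbolic linear flow. Thus $I_{N'}$ is a suspension of $I_N$.

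Given a point of a path of fields, choose $N\ge N_0$ such that $\pm N$ are not eigenvalues there. Near that point, the spaces $W_N$ and their flows vary continuously. By (7.1) they have a common isolating neighbourhood in a local trivialization. So the homology is locally constant up to a shift. Any two admissible fields are joined by three paths of fields. ∎

We need one more finite-dimensional fact.

**Theorem** (Conley [C], McCord [Mc]; see also [F]). *Let an isolated invariant set of a smooth finite-dimensional flow consist of finitely many hyperbolic rest points and orbits joining them. Suppose that the Morse index drops along each such orbit, and that the orbits with drop one are transverse and finite in number. Then their signed count is a differential, and its homology is the reduced homology of the Conley index.*

Indeed, filtering an index pair by Morse index gives wedges of spheres as quotients, and [Mc] identifies the connecting maps with the signed counts.

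**Proposition 7.2.** *For large $N$, the flow of $P_Nu_1$ in the $2R$-ball satisfies these hypotheses. Its Morse complex is the signed count of Proposition 6.1, up to a shift.*

*Proof.* Write $u_1=L+c$, and define maps $\mathcal X\to\mathcal X$ by
$$\Phi(x)=x+Gc(x),\qquad \Phi_N(x)=x+GP_Nc(x).$$
The zeros of $\Phi_N$ are the bounded orbits of $P_Nu_1$ in $W_N$. By (2.2),
$$\|\Phi_N-\Phi\|_{C^1}\le C/N\quad\text{on each bounded set.}\tag{7.2}$$

**Step 1: rest points.** At a zero $p$ of $u_1$, the derivative $d\Phi$ is invertible by Lemma A.1. By (7.2) and the inverse function theorem, for large $N$ the map $\Phi_N$ has exactly one zero $p_N$ in a fixed small ball about $p$ in $\mathcal X$, and $p_N\to p$. By uniqueness $p_N$ is translation invariant, so it is a rest point. It is hyperbolic because $d\Phi_N$ is invertible there. Its unstable space is identified with $W^-$ by continuity, so index differences are preserved.

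An orbit that stays sufficiently near $p$ as $t\to\infty$ or $t\to-\infty$ converges to $p_N$, since its limit set consists of complete orbits near $p$.

**Step 2: rigid orbits.** Let $y$ be a trajectory with drop one. Then $d\Phi_y$ is onto, with kernel $\mathbb R\dot y$. Adjoin the condition
$$\langle x(0)-y(0),\dot y(0)\rangle_{L^2}=0\tag{7.3}$$
to make the derivative invertible. As before, for large $N$ there is exactly one zero $y_N$ of $\Phi_N$ satisfying (7.3) in a fixed small ball about $y$, and $y_N\to y$ uniformly. By Step 1 it joins the corresponding rest points. It is transverse because $d\Phi_N$ is onto at $y_N$.

The convex hull of $1+G\,dc(y)$, $1+GP_Ndc(y)$ and $1+GP_Ndc(y_N)$ shrinks in norm to $d\Phi_y$. So it consists of surjective operators with kernels close to $\mathbb R\dot y$. Also $\dot y_N(0)\to\dot y(0)$ in $L^2$. By (4.1), $y_N$ has the sign of $y$. Distinct $y$ give distinct orbits for large $N$.

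**Step 3: nothing else occurs.** Let $x_n$ be orbits in the $2R$-ball for $N_n\to\infty$, other than the rest points of Step 1. Apply Lemma 3.3, labelling the zeros by their indices. Its first alternative is excluded by Step 1. So a subsequence converges to a chain of $l\ge1$ trajectories from a zero $p$ to a zero $p'$, and $x_n$ runs from $p_{N_n}$ to $p'_{N_n}$. The index drops by at least $l$.

If it drops by one, then $l=1$, and translates of $x_n$ converge uniformly on $\mathbb R$ to one of the $y$ in Step 2. A further small translation achieves (7.3), so $x_n=y_{N_n}$ for large $n$. The sequence was arbitrary, so the assertion holds for all large $N$. ∎

## 8. Invariance I

**Main Theorem I.** *Up to a shift of degree, the Bott-type Seiberg–Witten Floer homology and cohomology depend only on the oriented diffeomorphism type of $Y$ with its spin$^c$ structure. More precisely, the complexes $\mathcal C$ for any two generic parameters are chain homotopy equivalent after a shift.*

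*Proof.* For a generic parameter, Propositions 5.3, 6.1 and 7.2, Remark 5.4 and the theorem quoted in Section 7 give, up to a shift,
$$H_*(\mathcal C)\cong H_*(\mathcal C^{\rm fin})\cong\widetilde H_*(I_N(u_1)).$$
By Proposition 7.1, the last group is independent of all choices up to a shift. Complexes of free abelian groups with isomorphic homology are chain homotopy equivalent, which also settles cohomology. A diffeomorphism preserving the orientation and the spin$^c$ structure carries a generic parameter and its complex to another such pair. ∎

## 9. The stable theories: Invariance II

The *stable Bott-type complex* $\mathcal C^s$ is defined like $\mathcal C$, using $S_\alpha\times S^1$, $\overline M_{\alpha\beta}\times S^1$ and the endpoint maps $e_\pm\times\mathrm{id}$. The circle acts diagonally. The *stable equivariant cohomology* is the cohomology of the invariant cochains on $\mathcal C^s$. The *stable equivariant homology* is that of the dual of this cochain complex.

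**Main Theorem II.** *Up to a shift, the stable Bott-type homology and cohomology are diffeomorphism invariants.*

**Main Theorem III.** *The same is true of the stable equivariant homology and cohomology.*

The change of coordinates $(x,z)\mapsto(z^{-1}x,z)$ commutes with the endpoint maps. It turns the diagonal action into rotation of the factor $S^1$ alone. We work in these coordinates.

For any space $\Omega$, form $\mathcal C(\Omega)=\bigoplus_\alpha C_*(S_\alpha\times\Omega)$ in the same way. The fibre product over a simplex is the fibre product over its projection to $S_\alpha$, and we give it the same fundamental chain. Then $\mathcal C(\Omega)$ is a functor of $\Omega$, with $\mathcal C(\mathrm{pt})=\mathcal C$ and $\mathcal C(S^1)=\mathcal C^s$.

**Lemma 9.1.** *There is a natural quasi-isomorphism $\Psi:C_*(\Omega)\otimes\mathcal C\to\mathcal C(\Omega)$.*

*Proof.* We use acyclic models. The kernel of the projection $\mathcal C(\Delta^n)\to\mathcal C$ is acyclic on each level of the $\mu$-filtration. Let $\iota_n$ be the identity simplex of $\Delta^n$, and put $\Psi(\iota_0\otimes\sigma)=\sigma$.

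For $n\ge1$, proceed by induction on $n$ and on the degree of $\sigma$. The chain $\Psi\partial(\iota_n\otimes\sigma)$ is already defined by naturality, and it is a cycle in that kernel. Let $\Psi(\iota_n\otimes\sigma)$ be a primitive in the kernel, in the filtration level of $\sigma$.

On the graded pieces, the same acyclicity shows that $\Psi$ is homotopic to the Eilenberg–Zilber map. So $\Psi$ is a quasi-isomorphism. ∎

*Proof of Main Theorems II and III.* Take $\Omega=S^1$, and let $\Lambda$ be the integral group ring of the circle regarded as a discrete group. By naturality $\Psi$ is $\Lambda$-linear. Both complexes are bounded below and free over $\Lambda$, so $\Psi$ is a $\Lambda$-linear chain homotopy equivalence.

By Main Theorem I, the $\Lambda$-homotopy type of $C_*(S^1)\otimes\mathcal C$, and hence that of $\mathcal C^s$, is invariant up to a shift. All four groups depend only on this homotopy type, because the invariant cochains are $\operatorname{Hom}_\Lambda(\mathcal C^s,\mathbb Z)$. ∎

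## Appendix A. Two analysis lemmas

Both lemmas are standard. We include proofs because we use them in the space $\mathcal X$.

**Lemma A.1.** *If $B(t)$ is norm continuous and $L+B(t)$ has hyperbolic limits, then $1+GB$ is Fredholm on $\mathcal X$. If $B$ is constant, it is invertible.*

*Proof.* Let $B$ be constant. Then $(z+L+B)^{-1}$ is uniformly bounded on a strip $|\operatorname{Re}z|\le\delta$. By Fourier transform, $\partial_t+L+B$ has no bounded kernel, and its inverse is bounded on $L^2(\mathbb R,E)$ with either weight $e^{\pm\delta t}$.

Cut $f\in\mathcal X$ into pieces of unit length, solve for each piece, and sum. We get a solution of $(\partial_t+L+B)w=f$ that is uniformly $L^2$ on unit intervals. Then $w=G(f-Bw)$ lies in $\mathcal X$. This proves invertibility.

If $B$ tends to zero at both ends, then $GB$ is compact, by (2.2), Arzelà–Ascoli and the decay of the kernel of $G$. So in general, patching the inverses for $B_-$ and $B_+$ with a partition of unity gives an inverse modulo compact operators. ∎

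The invertibility at the ends survives small exponential weights. It follows that kernel elements decay exponentially and that surjectivity can be tested on compactly supported data. Hence kernel, surjectivity and index agree with those in the usual Sobolev spaces.

**Lemma A.2.** *Let $p$ be a hyperbolic zero of an admissible field. There are $C,\delta>0$ such that, for small $\epsilon$, a trajectory within $\epsilon$ of $p$ on a possibly infinite interval $[t_1,t_2]$ satisfies there*
$$\|x(t)-p\|\le C\epsilon\big(e^{-\delta(t-t_1)}+e^{-\delta(t_2-t)}\big).$$
*The same holds for a trajectory of $v$ within $\epsilon$ of a nondegenerate critical circle, with $p$ a suitable point of the circle.*

*Proof.* On the interval, $w=x-p$ solves $(\partial_t+L+B(t))w=0$ with $\|B(t)-dc(p)\|\le C\epsilon$. Extend $B$ to $\mathbb R$ with the same bound. Let $b$ be a cut-off function supported in $[t_1,t_2]$ and equal to $1$ on $[t_1+1,t_2-1]$. Then
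$$\big(\partial_t+L+B+\delta\tanh\delta(t-t_0)\big)\frac{bw}{\cosh\delta(t-t_0)}=\frac{\dot b\,w}{\cosh\delta(t-t_0)} .$$
For small $\epsilon$ and $\delta$, Lemma A.1 bounds the inverse of this operator uniformly in $t_0$. Evaluating at $t=t_0$ gives the estimate.

For a circle through $p=(a_p,\phi_p)$, put $\vartheta=\arg\langle\phi,\phi_p\rangle_{L^2}$, and take $\omega=\sin\vartheta-d\vartheta(v)$ near the circle. By Lemma 4.2, $p$ is a hyperbolic zero of $v+\omega J$. The lift $x'=e^{i\tau}x$ with $\vartheta\equiv0$ stays within $C\epsilon$ of $p$, so it satisfies the estimate. Since $|\dot\tau|=|\omega(x')|\le C\|x'-p\|$, integration gives the estimate for $x$, with $p$ replaced by $e^{-i\tau_0}p$. Here $\tau_0$ is the value of $\tau$ at the midpoint of the interval, or its limit at an infinite end. ∎
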